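\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\newcommand{\CCC}{\mathcal{C}}

\title{Differential games, symmetry and model checking for FO logic of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gajarsk\'y, Gorsky and Kreutzer proved that FO model checking is fixed-parameter tractable on any class interpretable in a nowhere dense class, provided that their differential game can be solved in fpt time on it. We give a short proof of this theorem. It rests on the observation that the Duplicator wins the game between two vertices whenever an automorphism of order two exchanges them, and that compactness supplies such an automorphism. The proof uses only the definition of nowhere denseness and textbook model theory. It extends to interpretations in any dimension.
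\end{abstract}

\section{Introduction}

In the first-order (FO) model checking problem we must decide whether an input graph satisfies an input sentence $\varphi$. The problem is fixed-parameter tractable (fpt) on a class if it can be solved on the $n$-vertex members of the class in time $f(|\varphi|)\cdot n^{O(1)}$.

For sparse graphs, such algorithms were found for bounded degree~\cite{seese}, locally bounded treewidth~\cite{fg}, bounded expansion~\cite{dkt} and finally nowhere dense classes~\cite{gks}. Interpretations turn these into classes of dense graphs. To attack those, Gajarsk\'y, Gorsky and Kreutzer~\cite{ggk} introduced the \emph{differential game}, an Ehrenfeucht--Fra\"iss\'e game in which both players must choose vertices that distinguish a pair already played. Their main result, Theorem~6.9 of~\cite{ggk}, is the following.\footnote{Numbered references to~\cite{ggk} are to the arXiv version.}

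\begin{maintheorem}
Suppose that a class $\CCC$ of labelled graphs is interpretable in a nowhere dense class, and that the winner of the $r$-round differential game on $\CCC$ can be determined in fpt time with parameter $r$. Then FO model checking on $\CCC$ is fpt.
\end{maintheorem}

The conclusion is now known without the assumption on the game~\cite{dms}, and even for monadically stable~\cite{stable} and monadically dependent~\cite{dependent} classes. Those proofs are much longer. They depend on the Flipper game and neighbourhood covers, or on decompositions of small merge-width. We use none of these results.

The hard step in~\cite{ggk} is to bound the size of a set of vertices between any two of which the Spoiler wins. There, uniform quasi-wideness~\cite{nom} yields two distant vertices in a modified sparse preimage. An ordinary Ehrenfeucht--Fra\"iss\'e strategy for them is converted into a differential one, and the outcome is carried through the interpretation by simulating each round with many rounds in the preimage. We replace this chain by a symmetry argument.

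Our contributions are the following.
\begin{enumerate}
\item We obtain the bound from a single automorphism of order two. An automorphism of a graph is an automorphism of everything interpreted in it, so the interpretation requires no work. Neither uniform quasi-wideness nor a locality theorem is needed.
\item We prove the remaining steps directly, without the semi-differential games, evaluation trees and relabelling of~\cite{ggk}.
\item We extend the theorem to multi-dimensional interpretations (Theorem~\ref{thm:dim}). These can produce classes that are not monadically dependent.
\end{enumerate}

Several ingredients have earlier sources. The greedy algorithm of Section~\ref{sec:mc} and the doubling induction of Section~\ref{sec:types} are streamlined from Corollary~4.5 and Lemma~5.2 of~\cite{ggk}, and Lemma~6.2 there already has the Duplicator mirror the Spoiler's moves. Separating an infinite sparse graph by a small set and moving the components by automorphisms belongs to the theory of superflat graphs~\cite{pz,ivanov}, which Adler and Adler~\cite{aa} connected with nowhere denseness. Pilipczuk and Toru\'nczyk~\cite{pt} used infinite limits to simplify proofs about nowhere dense classes. Our Lemma~\ref{lem:boundary} is an easy sparse counterpart of the separation property in~\cite{flipper}. The new step is to apply these ideas to the differential game.

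\section{Overview of the proof}

Fix a tuple $\bar c$ of vertices, and call $u$ and $v$ related if the Duplicator wins the $2^q$-round game between $\bar cu$ and $\bar cv$. We need two facts. First, related vertices satisfy the same formulas of quantifier rank $q$ over $\bar c$ (Section~\ref{sec:types}). Second, sets of pairwise unrelated vertices have bounded size (Section~\ref{sec:sym}). Given these, each quantifier can be restricted to a maximal such set, which we find greedily (Section~\ref{sec:mc}).

If the second fact fails, compactness gives a sparse graph $M$ with an infinite set $A$ of vertices that are pairwise unrelated in the interpreted graph. Take a new vertex $v$ of $A$ in an elementary extension. By sparsity, the component of $v$ outside $M$ is attached to $M$ along a countable set $S$. If $M$ is saturated enough, it contains a vertex $u$ that looks like $v$ over $S$. We exchange the components of $u$ and $v$ and leave everything else in place. This symmetry is a winning strategy for the Duplicator, a contradiction. Infinite graphs occur only in this argument, and the algorithm sees nothing but its input.

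\section{Preliminaries}

Graphs are simple, undirected and non-empty, and carry labels (unary predicates) from a fixed finite set. Members of graph classes are finite; other graphs may be infinite. We write $D(a,b)$ for the set of vertices adjacent to exactly one of $a$ and $b$. An \emph{involution} of a graph is a label-preserving automorphism $\sigma$ with $\sigma^2=\mathrm{id}$.

\subsection{Logic}

We write $\bar a\equiv_q\bar b$ if the tuples $\bar a,\bar b$ of a graph satisfy the same formulas of quantifier rank at most $q$. By the semantics of quantifiers, $\bar a\equiv_{q+1}\bar b$ holds if for every vertex $x$ there are $y,y'$ with $\bar ax\equiv_q\bar by$ and $\bar ay'\equiv_q\bar bx$.

An extension $N$ of a structure $M$ is \emph{elementary} if the two satisfy the same sentences with parameters from $M$. The \emph{type} of a tuple over a set $S$ consists of the formulas with parameters from $S$ that the tuple satisfies. Besides the compactness theorem, we use the existence of $\aleph_1$-saturated, strongly $\aleph_1$-homogeneous extensions, in the following form.

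\begin{theorem}[see {\cite[Chapter 10]{hodges}}]\label{thm:rich}
Every structure has an elementary extension $N$ such that for every countable $S\subseteq N$:
\begin{enumerate}
\item[(a)] a set of formulas $\varphi(\bar x)$ with parameters from $S$ is satisfied by some tuple of $N$ whenever each of its finite subsets is;
\item[(b)] if two finite tuples have the same type over $S$, then an automorphism of $N$ fixing $S$ pointwise maps the first to the second.
\end{enumerate}
\end{theorem}

We call a structure with these two properties \emph{rich}.

\subsection{Games}\label{sec:games}

A \emph{position} is a pair of tuples $(\bar a,\bar b)$ of equal length in one graph. We identify it with the set $P$ of pairs $(a_i,b_i)$. We write $P+(x,y)$ for $P\cup\{(x,y)\}$, and $D(P)$ for the union of the sets $D(a,b)$ with $(a,b)\in P$. A position is a \emph{partial isomorphism} if its two tuples satisfy the same atomic formulas, including equalities.

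\begin{definition}[\cite{ggk}]
In one round of the \emph{differential game} from $P$, the Spoiler chooses a pair $(a,b)\in P$, a vertex $x\in D(a,b)$ and a side, left or right. The Duplicator answers with $y\in D(a,b)$. The position becomes $P+(x,y)$ or $P+(y,x)$, according to the side. The $r$-round game ends after $r$ rounds, or when the Spoiler has no move. The Duplicator wins if the final position is a partial isomorphism.\footnote{In~\cite{ggk} she wins outright if the Spoiler has no move. This differs only for starting positions that are not partial isomorphisms, and an algorithm can recognise those directly.}
\end{definition}

We write $u\sim_r^{\bar c}v$ if the Duplicator wins the $r$-round game from $(\bar cu,\bar cv)$. This relation is reflexive and symmetric.

The game is definable. Let $\xi_0(\bar x,\bar y)$ say that $(\bar x,\bar y)$ is a partial isomorphism, abbreviate $D(x_i,y_i)$ to $D_i$, and put
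\[
\xi_{r+1}(\bar x,\bar y):=\xi_0(\bar x,\bar y)\wedge\bigwedge_i\forall z\in D_i\,
\bigl(\exists z'\in D_i\ \xi_r(\bar xz,\bar yz')\ \wedge\ \exists z'\in D_i\ \xi_r(\bar xz',\bar yz)\bigr).
\]
In every graph, finite or not, $\xi_r$ holds exactly at the positions from which the Duplicator wins the $r$-round game.

\begin{remark}\label{rem:oracle}
Since the game starts from a pair of tuples, the algorithm assumed in Theorem~\ref{thm:main} decides $u\sim_r^{\bar c}v$. This is all we use, and its running time may depend arbitrarily on $|\bar c|$ as well as on $r$. The proof in~\cite{ggk} instead applies the algorithm to single pairs $(u,v)$ after adding labels to the graph. That form of the assumption serves equally well. For each $i$, give one new label to $c_i$ and another to its neighbours. As $D(c_i,c_i)=\emptyset$, the game from $(u,v)$ in the new graph is the game from $(\bar cu,\bar cv)$ in the old one.
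\end{remark}

\subsection{Interpretations}

An \emph{interpretation} $I$ is given by a symmetric, irreflexive formula $\psi(x,y)$. The graph $I(G)$ has the vertices of $G$, and $\psi$ defines its edges. Its labels are inherited from $G$ or, more generally, defined by formulas. A class $\CCC$ is \emph{interpretable} in a class $\mathcal D$ if $\CCC\subseteq\{I(G):G\in\mathcal D\}$ for some $I$.

Every automorphism of $G$ is an automorphism of $I(G)$. Substituting the defining formulas turns a formula $\chi$ about $I(G)$ into an equivalent formula $\chi^I$ about $G$.

\subsection{Graph classes}

A graph has $K_m$ as a \emph{depth-$d$ minor} if it has $m$ disjoint vertex sets, each inducing a connected graph of radius at most $d$, with an edge between every two of them. For $t\colon\mathbb N\to\mathbb N$, call a graph \emph{$t$-sparse} if for no $d$ does it contain a finite subgraph with $K_{t(d)}$ as a depth-$d$ minor. A class is \emph{nowhere dense} if, for some $t$, all its members are $t$-sparse~\cite{nom}. Labels play no part in this definition.

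Being $t$-sparse is expressed by a set of FO sentences, one for each forbidden finite subgraph. In particular it passes to elementary extensions.

\section{Model checking with representatives}\label{sec:mc}

We begin with the algorithm.

\begin{lemma}\label{lem:mc}
Let $H$ be a graph with $n$ vertices, and let $p,q\ge1$. Suppose that for each tuple $\bar c$ of fewer than $q$ vertices there is a reflexive, symmetric relation $\sim^{\bar c}$ on $V(H)$ such that
\begin{enumerate}
\item[(i)] $u\sim^{\bar c}v$ implies $\bar cu\equiv_q\bar cv$, and
\item[(ii)] every set of pairwise unrelated vertices has size at most $p$.
\end{enumerate}
Then a prenex sentence with $q$ quantifiers can be evaluated on $H$ with at most $qp^qn$ tests of these relations and $p^q$ evaluations of its quantifier-free part. The algorithm need not know $p$.
\end{lemma}

\begin{proof}
We process the quantifiers recursively. To evaluate $\exists x\,\chi(\bar c,x)$ or $\forall x\,\chi(\bar c,x)$, start with $R=\emptyset$ and scan the vertices, adding each one that is $\sim^{\bar c}$-related to no current member of $R$. By (ii) we have $|R|\le p$, so this takes at most $pn$ tests. Every vertex is related to a member of $R$, so by (i) it suffices to evaluate $\chi(\bar c,v)$ for $v\in R$. The recursion has depth $q$ and branching at most $p$.
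\end{proof}

\section{Differential games and types}\label{sec:types}

We now verify condition (i) for the differential game, in any graph. The idea is that a vertex which the Spoiler cannot reach may be answered by itself. To make this respect equality, call a position $P$ \emph{tight} if $a,b\in D(P)$ for all $(a,b)\in P$ with $a\ne b$. Playing a round preserves tightness, and so does adding a pair $(x,x)$.

\begin{lemma}\label{lem:tight}
If the Duplicator wins the $(2^q-1)$-round game from a tight position $P=(\bar a,\bar b)$, then $\bar a\equiv_q\bar b$.
\end{lemma}

\begin{proof}
We use induction on $q$. For $q=0$ the assumption says that $P$ is a partial isomorphism. For the step to $q+1$, put $l=2^q-1$ and fix a winning strategy for $2l+1$ rounds from $P$. Call a position \emph{reachable} if it can arise within $l$ rounds when she follows this strategy. Reachable positions are tight partial isomorphisms containing $P$. Let $x$ be any vertex.

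Suppose that $x\in D(Q)$ for some reachable $Q$. Let the Spoiler play $x$ on the left at $Q$, and let $y$ be her answer. She still wins $l$ rounds from the tight position $Q+(x,y)$. Applying the induction hypothesis to this position gives $\bar ax\equiv_q\bar by$. Playing $x$ on the right gives $y'$ with $\bar ay'\equiv_q\bar bx$.

Suppose instead that $x\notin D(Q)$ for every reachable $Q$. For $(a,b)\in Q$, the vertex $x$ is then adjacent to both or neither of $a,b$. By tightness it is also equal to both or neither. Hence $Q+(x,x)$ is a partial isomorphism. Since $D(x,x)=\emptyset$ offers the Spoiler no new move, her strategy wins $l$ rounds from the tight position $P+(x,x)$. By induction $\bar ax\equiv_q\bar bx$, and we take $y=y'=x$.

In both cases we have found $y$ and $y'$, so $\bar a\equiv_{q+1}\bar b$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $u\sim^{\bar c}_{2^q}v$, then $\bar cu\equiv_q\bar cv$.
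\end{lemma}

\begin{proof}
Assume $u\ne v$. As $P=(\bar cu,\bar cv)$ is a partial isomorphism, $u$ and $v$ have the same labels and do not occur in $\bar c$. If $D(u,v)=\emptyset$, then transposing $u$ and $v$ is an automorphism fixing $\bar c$, and we are done.

Otherwise let the Spoiler play some $x\in D(u,v)$ on the left, and let $y\in D(u,v)$ be a winning answer. Then $E(u,x)\Leftrightarrow E(v,y)$. Each of $x,y$ is adjacent to exactly one of $u,v$, so it follows that $u,v\in D(x,y)$. Thus $P+(x,y)$ is tight, and Lemma~\ref{lem:tight} applies to it.
\end{proof}

\section{Differential games and involutions}\label{sec:sym}

It remains to verify condition (ii). The next lemma is the only place where we play the game for this purpose.

\begin{lemma}\label{lem:mirror}
If an involution $\sigma$ of a graph fixes $\bar c$ and maps $v$ to $u$, then $u\sim_r^{\bar c}v$ for every $r$.
\end{lemma}

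\begin{proof}
The Duplicator answers $x$ with $\sigma(x)$. Since $\sigma^2=\mathrm{id}$, all pairs of the position have the form $(a,\sigma(a))$, whichever sides the Spoiler chooses. So the position is always a partial isomorphism. Her answers are legal because $\sigma$ maps $D(a,\sigma(a))$ onto $D(\sigma(a),a)$, which is the same set.
\end{proof}

We now construct involutions. Sparsity enters only through the following lemma.

\begin{lemma}\label{lem:boundary}
Let $N$ be an elementary extension of a $t$-sparse graph $M$, and let $W$ be a connected component of $N-V(M)$. Then only countably many vertices of $M$ have a neighbour in $W$.
\end{lemma}

\begin{proof}
Fix $v\in W$ and $d\in\mathbb N$, and put $m=t(d+1)$. It suffices to show that fewer than $m$ vertices of $M$ have a neighbour within distance $d$ of $v$ in $N[W]$. Suppose that $s_1,\dots,s_m$ are distinct such vertices. Taking the union of $m$ paths from $v$, we get a finite set $X\subseteq W$ that induces a connected graph of radius at most $d$ and contains a neighbour of every $s_j$.

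For finite $F\subseteq V(M)$, consider the statement ``some $|X|$ vertices outside $F$ induce a copy of $N[X]$ and include a neighbour of each of $s_1,\dots,s_m$''. It is an FO sentence with parameters from $M$. It holds in $N$, as $X$ shows, and therefore in $M$. Applying it $m$ times, we find such copies $X_1,\dots,X_m$ in $M$, each avoiding the earlier ones and all the $s_j$. The sets $X_i\cup\{s_i\}$ form a depth-$(d+1)$ minor $K_m$ in $M$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $M$ be a $t$-sparse graph expanded by constants $\bar c$ and by a unary predicate $A$ that holds on infinitely many vertices. Then some elementary extension of $M$ has an involution that fixes $\bar c$ and exchanges two distinct vertices of $A$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:rich} we may assume that $M$ is rich. As $A$ is infinite, compactness gives an elementary extension $N$ with a vertex $v\notin V(M)$ satisfying $A$. We may take $N$ to be rich as well. Let $W$ be the component of $v$ in $N-V(M)$, and let $S$ be the set of vertices of $M$ with a neighbour in $W$. Then $W$ is also a component of $N-S$, and $S$ is countable by Lemma~\ref{lem:boundary}.

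Every finite part of the type of $v$ over $S$ is satisfiable in $N$, hence in $M$. By (a), some vertex $u$ of $M$ has this type. In particular $u$ satisfies $A$. By (b), an automorphism $f$ of $N$ fixes $S$ pointwise and maps $v$ to $u$. So $f(W)$ is a component of $N-S$. It contains $u\notin W$, and is therefore disjoint from $W$. Define
\[
\sigma(x)=\begin{cases}
f(x)&\text{if }x\in W,\\
f^{-1}(x)&\text{if }x\in f(W),\\
x&\text{otherwise.}
\end{cases}
\]
Then $\sigma^2=\mathrm{id}$ and $\sigma(v)=u$. Every vertex and every edge of $N$ lies within $W\cup S$, within $f(W)\cup S$, or outside $W\cup f(W)$. On these three sets $\sigma$ agrees with the automorphisms $f$, $f^{-1}$ and $\mathrm{id}$, respectively. Hence it preserves labels and edges, and is an involution. The constants lie outside $W$ and are fixed by $f$, so they lie outside $f(W)$ too, and $\sigma$ fixes them.
\end{proof}

\begin{theorem}\label{thm:bound}
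For all $t$, $I$, $r$ and $k$ there is a number $p$ with the following property. If $G$ is $t$-sparse and $\bar c$ is a $k$-tuple of its vertices, then every set of vertices that are pairwise unrelated by $\sim_r^{\bar c}$ in $I(G)$ has size at most $p$.
\end{theorem}

\begin{proof}
Add $k$ constants $\bar c$ and a unary predicate $A$ to the vocabulary. Let $T$ consist of the axioms of $t$-sparse graphs and the sentence
\[
\forall x\,\forall y\,\bigl(A(x)\wedge A(y)\wedge x\neq y\ \rightarrow\ \neg\xi_r^I(\bar cx,\bar cy)\bigr).
\]
If no $p$ works, then by compactness $T$ has a model in which $A$ is infinite. Lemma~\ref{lem:swap} gives a model $N$ of $T$ with an involution that fixes $\bar c$ and exchanges distinct $u,v\in A$. This is also an involution of $I(N)$. By Lemma~\ref{lem:mirror} we have $N\models\xi_r^I(\bar cu,\bar cv)$, contradicting $T$.
\end{proof}

\begin{theorem}\label{thm:main}
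Suppose that a class $\CCC$ of labelled graphs is interpretable in a nowhere dense class, and that the winner of the $r$-round differential game on $\CCC$ can be determined in fpt time with parameter $r$. Then FO model checking on $\CCC$ is fpt.
\end{theorem}

\begin{proof}
Fix $t$ and $I$ such that every $H\in\CCC$ equals $I(G)$ for some $t$-sparse $G$. Bring the input sentence into prenex form, with $q$ quantifiers, and apply Lemma~\ref{lem:mc} to the relations $\sim^{\bar c}_{2^q}$ on $H$. Condition (i) is Lemma~\ref{lem:sound}. Condition (ii) holds with $p$ the largest of the bounds from Theorem~\ref{thm:bound} for $r=2^q$ and $k<q$. This number depends only on $\CCC$ and $q$. Each of the at most $qp^q|V(H)|$ tests takes fpt time by assumption.
\end{proof}

\begin{remark}
Compactness gives no explicit value of $p$, but computability is not lost. The theory $T$ implies $|A|\le p$ for some $p$. If $t$ is computable, then the axioms of $T$ can be enumerated, and by the completeness theorem a search through formal proofs finds such a $p$. So if $t$ and the parameter dependence of the game algorithm are computable, we get a computable bound on the parameter dependence of model checking.
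\end{remark}

\section{Discussion and open problems}

\subsection{Interpretations in higher dimension}

In an \emph{$e$-dimensional} interpretation, the vertices of $I(G)$ are the $e$-tuples of vertices of $G$ satisfying a given formula, and further formulas define the edges and labels. For example, declare two pairs adjacent if they agree in exactly one coordinate. This interprets the rook's graphs in edgeless graphs. The induced subgraphs of rook's graphs include all line graphs of bipartite graphs, so this class is not monadically dependent. The results of~\cite{dms,stable,dependent} therefore do not contain the following extension.

\begin{theorem}\label{thm:dim}
Theorem~\ref{thm:main} holds for $e$-dimensional interpretations, for every $e\geq1$.
\end{theorem}

\begin{proof}
Formulas still translate from $I(G)$ to $G$, and an involution of $G$ induces one of $I(G)$ coordinatewise. In Theorem~\ref{thm:bound} we use $ke$ constants and an $e$-ary predicate $A$, and require in $T$ that they describe vertices of $I(G)$. So we only need Lemma~\ref{lem:swap} for $e$-ary $A$.

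In its proof, take a tuple $\bar v\in A$ not contained in $M$. Let $W$ be the union of the components of $N-V(M)$ that meet $\bar v$. Let $S$ consist of the vertices of $M$ that have a neighbour in $W$ or occur in $\bar v$. This set is countable, so we obtain $\bar u\in A$ in $M$ and $f$ as before. Both $W$ and $f(W)$ are unions of components of $N-S$. Each component in $f(W)$ contains an entry of $\bar u$, which is a vertex of $M$, so $f(W)$ is disjoint from $W$. The same $\sigma$ is then an involution of the labelled graph that fixes the constants and exchanges $\bar u\neq\bar v$. It need not preserve $A$, but we never use this.
\end{proof}

\subsection{Open problems}

Our argument leaves two questions unanswered.
\begin{enumerate}
\item How fast must the bound $p$ of Theorem~\ref{thm:bound} grow with $r$ and $k$?
\item Does Theorem~\ref{thm:dim} hold without the assumption on the game, as it does for $e=1$ by~\cite{dms}?
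\end{enumerate}

\end{document}
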